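\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{plain}
\newtheorem*{LemmaA}{Lemma A}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\bul}{\bullet}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\SC}{\mathrm{SC}}
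\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\ucup}{\mathsf{cup}}
\newcommand{\ucap}{\mathsf{cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator*{\colim}{colim}

\title[Swiss Cheese theorem for structured algebras]{Swiss Cheese Version of Deligne's Conjecture for Algebras with Additional Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgushev, Tamarkin and Tsygan identified the operad of natural operations on an associative algebra $A$ and its Hochschild cochain complex with the chain operad of the Swiss Cheese operad. We determine the natural operations for algebras with any additional structure that can be expressed by modules, tensor products over $A$ and module maps, and for the complexes of Hochschild type attached to this structure. Every operation comes from the given structure and a one-dimensional bordism, its free boundary, and there are no further relations. The Morita invariant operations are those with empty free boundary. For plain algebras we recover the Swiss Cheese operad. For smooth Calabi--Yau algebras and for smooth proper algebras we obtain, granted the cobordism hypothesis in dimension two, the chains on moduli spaces of open-closed surfaces of all genera.
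\end{abstract}

\maketitle

\noindent{\it 2020 MSC: 16E40, 18M75, 18N70, 57R56.}

\tableofcontents

\section{Introduction}

Deligne's conjecture, proved in \cite{KS}, \cite{MS} and elsewhere, led to a general question: which operations do Hochschild complexes carry? We study this question for an algebra together with its cochains.

Let $A$ be an associative algebra and $C^\bul(A,A)$ its Hochschild cochain complex. Voronov's Swiss Cheese operad $\SC_2$ \cite{Vor} has two colors, and its operations are configurations of discs and half-discs. V.~Dolgushev, D.~Tamarkin and B.~Tsygan \cite{DTT} built a DG operad $\Lambda$ out of products and insertions on the pair $(C^\bul(A,A),A)$, and proved that $\Lambda$ is quasi-isomorphic to the chain operad of $\SC_2$. The universal property of this action, predicted by M.~Kontsevich \cite{Kon}, was established by J.~Thomas \cite{Th}. M.~Batanin and M.~Markl \cite{BM} showed that the cochain part of $\Lambda$ accounts, up to homotopy, for every operation on cochains that is natural for algebras in all additive symmetric monoidal categories.

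These theorems concern the class of all algebras. The algebras that occur in geometry usually have more structure: they come with bimodules or group actions, or they are smooth, proper or Calabi--Yau. More structure gives more operations, and in particular surfaces of higher genus begin to act \cite{Cos}, \cite{KTV}. N.~Wahl \cite{Wahl} gave a method for finding the operations on Hochschild chains when the structure is a prop, that is, a system of maps between tensor powers of $A$. Smoothness is not of this kind, since it is a condition on the derived category of bimodules.

In this paper we compute the natural operations for every structure that can be expressed by modules, tensor products over $A$ and module maps. We first describe the notions involved; precise definitions are in Sections \ref{sec-end} and \ref{sec-nat}.

For a finite set $P$ of signed points, let $A^P$ be the tensor product of a copy of $A$ for each positive point and a copy of $A^{\op}$ for each negative one. An oriented one-dimensional bordism $W$ from $Q$ to $Q'$ turns a module $X$ over $A^{P\sqcup Q}$ into a module $W\cdot X$ over $A^{P\sqcup Q'}$. An arc with both ends in $Q$ forms a derived tensor product over $A$. An arc with both ends in $Q'$ adds a factor $A$, and a circle adds a factor $C_\bul(A,A)$. Units and projections onto tensor products give a canonical $A^P$-linear map
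\begin{equation}\label{can}
X\longrightarrow W\cdot X .
\end{equation}
In this way the categories of $A^P$-modules form a lax symmetric monoidal functor $\E_A$ on the bordism category $\B$.

A \emph{theory} $\T$ is an arbitrary functor of this kind. We think of $\T(P)$ as a category of formal modules and formal module maps. A \emph{model} of $\T$ is an algebra $A$ in a tensor category, together with a map $\T\to\E_A$. So $\E_A$ plays the role of an endomorphism operad. A theory is \emph{small} if it comes from small DG categories, as does every theory given by generators and relations. Following \cite{BM}, we call an operation \emph{natural} if it is defined for all models in all tensor categories and commutes with tensor functors.

Our main result is the following.

\begin{Theorem}\label{main}
Let $\T$ be a small theory, and let $X\in\T(P\sqcup Q)$ and $Y\in\T(P\sqcup Q')$ be compact objects.
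\begin{enumerate}
\item The complex of natural maps of $A^P$-modules $X\to Y$ is
\begin{equation}\label{formula}
\colim_{W\in\B(Q,Q')}\ \Hom_{\T(P\sqcup Q')}(W\cdot X,\,Y).
\end{equation}
A pair $(W,f)$ acts by the map \eqref{can} followed by $f$.
\item Let $X_i,Y_i\in\T(P_i)$, $1\le i\le r$, be compact. Let $\T\langle\varphi\rangle$ be obtained from $\T$ by freely adjoining objects $z_i\in\T(\emptyset)$ and morphisms $\varphi_i\colon z_i\boxtimes X_i\to Y_i$. The complex of natural operations
\[
\bigotimes_{i=1}^r\Hom_{A^{P_i}}(X_i,Y_i)\longrightarrow\Hom_{A^P}(X,Y)
\]
is given by \eqref{formula} with $\T\langle\varphi\rangle$ in place of $\T$ and $z_1\boxtimes\dots\boxtimes z_r\boxtimes X$ in place of $X$.
\end{enumerate}
\end{Theorem}

The colimit is the chain complex of the moduli space of bordisms with local coefficients. We call $W$ the \emph{free boundary} of the operation.

Both $C^\bul(A,A)$ and $A$ are among the complexes in the theorem. So it computes, for every small theory, the components of the 2-colored operad $\Nat_\T$ of all natural operations on this pair. For the simplest theory we get the operad of \cite{DTT}.

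\begin{Theorem}\label{swiss}
For the initial theory, whose models are all associative algebras, $\Nat_\T$ is equivalent to the chain operad of $\SC_2$.
\end{Theorem}

For smooth algebras, the discs with holes are replaced by surfaces of all genera.

\begin{Theorem}\label{smooth}
Assume the cobordism hypothesis in dimension two, in the forms stated in Section \ref{sec-smooth}. Then the operad of all natural operations on the pair $(C^\bul(A,A),A)$ is the chain operad of the moduli spaces of
\begin{enumerate}
\item connected oriented open-closed surfaces, for smooth Calabi--Yau algebras of dimension $0$;
\item framed open-closed surfaces, not necessarily connected, for smooth and proper algebras.
\end{enumerate}
Circles correspond to $C^\bul(A,A)$ and intervals to $A$. The genus and the number of free boundary circles are arbitrary.
\end{Theorem}

The free boundary is exactly what distinguishes an algebra from its category of modules.

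\begin{Theorem}\label{morita}
Let $\T$ be a small theory and let $X,Y\in\T(P)$ be compact. The complex of Morita invariant natural maps of $A^P$-modules $X\to Y$ is $\Hom_{\T(P)}(X,Y)$. This is the summand of \eqref{formula} with $W=\emptyset$.
\end{Theorem}

To prove Theorem \ref{main} we present the universal model of $\T$ as a localization of a category whose morphisms are visibly given by \eqref{formula}. The main step is to show that the localization does not change these morphisms. This comes down to a cancellation in the bar complex that involves only the free boundary, and so works for all theories at once.

\subsection{Remarks on earlier work and on the scope of the results}
The closest results are those of Wahl \cite{Wahl} and of S.~Barkan, J.~Steinebrunner and A.~Zhang \cite{BSZ}. They identify the formal operations on the Hochschild chains of open field theories, that is, of proper Calabi--Yau algebras, with open-closed surfaces. Our cancellation argument is modelled on Wahl's computation with cosimplicial sets of partitions. The description of open-closed bordisms as a fibration over $\B$ is due to J.~Lurie \cite{Lur}. The passage from bordisms to bimodules by presheaves on discs follows \cite{AF}, \cite{KK}. What is new here is that the structure is arbitrary and need not be a prop, that cochain complexes are allowed as inputs, and that the Morita invariant operations are determined.

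The two-dimensional cobordism hypothesis is used only in Theorem \ref{smooth}; its proof in \cite{Lur} is a detailed sketch (see also \cite{GP}). Without it, Theorem \ref{smooth} holds for algebras equipped with the corresponding extended field theory. Our notion of naturality involves all tensor categories. DG algebras over one particular field may satisfy further relations, and we do not study these. Nor do we treat $E_d$-algebras for $d>1$.

\medskip\noindent{\bf Notation and conventions.}
We fix a commutative ring $\kk$. Categories are $\infty$-categories, all constructions are derived, and algebras are unital. We write $\Map$ for mapping spaces, $\Hom$ for mapping complexes, and $C_*$ for chains over $\kk$. For a small category $K$ we put $\PP(K)=\Fun(K^{\op},D(\kk))$, and $[x]$ is the linearized presheaf represented by $x$.

We denote by $\PR_\kk$ the category of presentable $\kk$-linear categories and colimit preserving $\kk$-linear functors. Its subcategory $\PR^\omega_\kk$ consists of compactly generated categories and functors that preserve compact objects. This subcategory is presentable, and its inclusion preserves colimits and tensor products. A \emph{tensor category} $\C$ is a commutative algebra in $\PR_\kk$, and $\PR_\C$ is the category of $\C$-modules in $\PR_\kk$. Limits over large categories are taken in a larger universe.

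We use the following facts from \cite[4.8.4.1, 4.8.5.8, 4.8.5.11, 4.8.5.16]{HA}.
\begin{enumerate}
\item[(M1)] The functor $\Theta\colon R\mapsto(\RMod_R,R)$ from algebras in $\C$ to pointed $\C$-modules is symmetric monoidal and fully faithful. Its right adjoint is $(N,e)\mapsto\End(e)$.
\item[(M2)] A pointed module $(N,e)$ lies in the image of $\Theta$ if the right adjoint of $c\mapsto c\otimes e$ is conservative, colimit preserving and $\C$-linear.
\item[(M3)] The $\C$-modules $\LMod_R$ and $\RMod_R$ are dual to each other.
\end{enumerate}

\subsection{Organization of the paper}
In Section \ref{sec-end} we construct $\E_A$ in a form suited to our computation. In Section \ref{sec-nat} we define theories, their universal models and natural operations. Sections \ref{sec-main}--\ref{sec-morita} contain the proofs of the four theorems; the last three of these sections are independent of one another. The Appendix contains the acyclicity statement used in Sections \ref{sec-main} and \ref{sec-morita}.

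\section{The endomorphism theory of an algebra}\label{sec-end}

\subsection{Bordisms}
Let $\B$ be the symmetric monoidal category of compact oriented $0$-manifolds and oriented bordisms. Thus $\B(P,Q)$ is the disjoint union of the spaces $B\Diff_\partial(W)$ over the diffeomorphism classes of bordisms $W$ from $P$ to $Q$. Every object of $\B$ is dualizable.

Let $I$ be a pair of points of opposite signs, and let $\ucup\colon\emptyset\to I$ and $\ucap\colon I\to\emptyset$ be the arcs. Since $I$ is the product of a point and its dual, it is an algebra with unit $\ucup$ which acts on the positive point. It is also a coalgebra with counit $\ucap$.

By isotopy extension, the space of maps from $W$ to $W'$ in $\B_{P/}$ is the space $\Emb_P(W,W')$ of oriented embeddings that fix $P$; see \cite{BSZ} for this fact in all dimensions. Let $\Disk_P\subset\B_{P/}$ be the full subcategory on the bordisms $U_m=\id_P\sqcup\ucup^{\sqcup m}$. We have
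\begin{equation}\label{conf}
\Emb_P(U_m,W)\simeq\Conf_m(W),
\end{equation}
the ordered configuration space of the interior of $W$. In particular $\Disk=\Disk_\emptyset$ is the prop of associative algebras.

\subsection{Excision}\label{excision}
For every $Q$, the coalgebra $I$ defines an augmented simplicial object
\[
Q_n=Q\sqcup I^{\sqcup(n+1)},\qquad n\ge-1 .
\]
Its $i$-th face map caps off the $i$-th copy of $I$. Since $[0]$ is terminal in the augmented simplex category, there are canonical compatible maps $s_n\colon Q_0\to Q_n$. A bordism $W\colon P\to Q_0$ therefore gives an augmented simplicial object $W_\bul=s_\bul\circ W$ of $\B_{P/}$. The bordism $W_{-1}$ is obtained by joining two ends of $W$. For $n\ge0$, the bordism $W_n$ is $W$ with $n$ new intervals placed between these ends.

The next lemma is the excision property of factorization homology \cite{AF}.

\begin{Lemma}\label{exc}
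The map $|\Conf_m(W_\bul)|\to\Conf_m(W_{-1})$ is an equivalence.
\end{Lemma}

\begin{proof}
Fix a configuration in $W_{-1}$, and let $p$ be the number of its points on the component that contains the joined ends. The homotopy fiber of $\Conf_m(W_n)\to\Conf_m(W_{-1})$ is discrete. It records the positions of $n+1$ cuts relative to these points.

If the component is an interval, or if $p=0$, the fibers form the simplex $\Delta^p$. Otherwise they form the simplicial set of sequences of integers $t_0\le\dots\le t_n\le t_0+p$. This is the union of the $p$-simplices with vertices $t,\dots,t+p$, each of which meets the union of the preceding ones in a face. In both cases the realization is contractible.
\end{proof}

\subsection{The functor $G$}
Precomposition and disjoint union make $P\mapsto\PP(\B_{P/})$ a lax symmetric monoidal functor $\B^{\op}\to\PR_\kk$. Let $G(P)$ be the localization of $\PP(\B_{P/})$ at the \emph{excision maps}
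\[
\colim_{\Delta^{\op}}\,[W_\bul]\longrightarrow[W_{-1}],\qquad W\colon P\to Q_0 .
\]
These maps are stable under precomposition and under disjoint union with any bordism. So $G$ is again a lax symmetric monoidal functor \cite[2.2.1.9]{HA}. It takes values in modules over the tensor category $\C_0=G(\emptyset)$.

\begin{Proposition}\label{G}
\begin{enumerate}
\item $\C_0$ is the free tensor category on the algebra $A_0=[\ucup]$.
\item There is an equivalence of $\C_0$-modules $G(P)\simeq\LMod_{A_0^P}(\C_0)$ that takes $[\id_P]$ to the free module of rank one.
\item The functor $G\colon\B^{\op}\to\PR_{\C_0}$ is symmetric monoidal.
\end{enumerate}
\end{Proposition}

\begin{proof}
Restriction to $\Disk_P$ preserves colimits. By \eqref{conf} and Lemma \ref{exc}, it inverts the excision maps. Hence left Kan extension followed by localization is a fully faithful functor $\PP(\Disk_P)\to G(P)$, and its right adjoint is restriction.

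This right adjoint is conservative. Indeed, a bordism outside $\Disk_P$ has a component which is a circle or an arc with both ends in $P$. Cutting that component, we write the bordism as $W_{-1}$, where all $W_n$ with $n\ge0$ have fewer such components. By induction, an object of $G(P)$ that vanishes on $\Disk_P$ is zero. Therefore $G(P)\simeq\PP(\Disk_P)$. For $P=\emptyset$ the equivalence is symmetric monoidal, which proves (1).

The right adjoint of the functor $\C_0\to G(P)$, $c\mapsto c\otimes[\id_P]$, is restriction along the essentially surjective functor $\Disk\to\Disk_P$. It is conservative and preserves colimits. By \eqref{conf} it sends $[U_m]$ to $A_0^{\otimes m}\otimes A_0^{\otimes P}$, so it is $\C_0$-linear. By (M2), $G(P)$ is the category of right modules over $\End([\id_P])$.

This algebra has one factor $A_0$ for each arc of $\id_P$. The multiplication concatenates arcs, in an order determined by the sign of the point. We fix the orientation conventions so that the algebra is the opposite of $A_0^P$. This proves (2). Statement (3) follows from (M1), since $A_0^P\otimes A_0^{P'}=A_0^{P\sqcup P'}$.
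\end{proof}

\subsection{Definition of $\E_A$}
For a $\C_0$-module $N$ we define a functor $\E(N)\colon\B\to\PR_\kk$ by
\[
\E(N)(P)=\Fun_{\C_0}(G(P),N)\simeq G(P)^\vee\otimes_{\C_0}N .
\]
An algebra $A$ in a tensor category $\C$ is the same as a tensor functor $\C_0\to\C$, and we put $\E_A=\E(\C)$. This is a symmetric monoidal functor $\B\to\PR_\C$.

By (M3), $\E_A(P)\simeq\RMod_{A^P}(\C)$. The underlying object of a module is its value on $[\id_P]$. The cup gives the diagonal bimodule $A$, and by excision the cap acts by the bar construction. So this is the functor described in the Introduction. The map \eqref{can} is induced by the arrow $\id_Q\to W$ of $\B_{Q/}$.

\section{The operad $\Nat_\T$ of natural operations}\label{sec-nat}

\subsection{Theories and models}
\begin{Definition}
A \emph{theory} is a lax symmetric monoidal functor $\T\colon\B\to\PR_\kk$; we write $\boxtimes$ for its product. It is \emph{small} if it is a lax symmetric monoidal functor to $\PR_\kk^\omega$. A \emph{model} $M$ of $\T$ is a tensor category $\C_M$ with an algebra $A$ and a map of theories $\T\to\E_A$. A morphism of models is a tensor functor that preserves these data.
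\end{Definition}

Theories are the commutative algebras for the Day convolution $\circledast$ on $\Fun(\B,\PR_\kk)$. Free theories on functors to $\PR^\omega_\kk$ are small, and so are colimits of small theories. Hence we may freely adjoin objects, morphisms between compact objects, and relations, without leaving the class of small theories.

\begin{Example}
The models of the initial theory are all algebras. Adjoining objects and morphisms to $\T(I)$ gives algebras with bimodules and bimodule maps. An algebra is \emph{smooth}, respectively \emph{proper}, if $\E_A(\ucup)$, respectively $\E_A(\ucap)$, has a right adjoint in $\PR_\C$. Such an adjunction consists of a bimodule, a unit, a counit and relations. So these classes are also described by small theories.
\end{Example}

\subsection{The universal model}
For $F\colon\B\to\PR_\kk$ consider the coend
\[
LF=\int^{P\in\B}F(P)\otimes G(P)\ \in\PR_{\C_0}.
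\]
For $X\in F(Q)$ we write $\iota_QX$ for the image of $X\otimes[\id_Q]$ in $LF$.

The functor $L$ is left adjoint to $\E$. It is symmetric monoidal, by Proposition \ref{G} and the universal property of Day convolution \cite[4.8.1.12]{HA}. So the adjunction passes to commutative algebras, and models of $\T$ are the same as tensor categories under $L\T$. We call $L\T$ the \emph{universal model}.

Let $h_P\colon\B\to\PR_\kk$ be the linearization of the functor corepresented by $P$. Then $Lh_P=G(P)$. The object $h_P$ is dualizable, and $h_P^\vee\circledast F=F(P\sqcup-)$. Therefore
\begin{equation}\label{shift}
\E(LF)(P)\simeq G(P)^\vee\otimes_{\C_0}LF\simeq L\big(F(P\sqcup-)\big).
\end{equation}

\begin{Lemma}\label{restr}
Let $X\in\T(P\sqcup Q)$. Its value in the universal model, regarded as an $A^P$-module, corresponds under \eqref{shift} to $\iota_QX$.
\end{Lemma}

\begin{proof}
The object $X$ is a map $h_P\circledast h_Q\to\T$. Its value is the functor $G(P)\otimes_{\C_0}G(Q)\to L\T$ obtained by applying $L$. To forget the action of $A^Q$, we evaluate the second variable on $[\id_Q]$. By duality we get the same result if we view $X$ as a map $h_Q\to\T(P\sqcup-)$, apply $L$, and evaluate on $[\id_Q]$. This is $\iota_QX$.
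\end{proof}

\subsection{Natural operations}
Let $\M$ be the category of models of $\T$. A \emph{natural object} $\Phi$ is a section of the cocartesian fibration classified by $M\mapsto\C_M$. It consists of objects $\Phi(M)\in\C_M$ and coherent maps $f\Phi(M)\to\Phi(M')$ for the morphisms $f\colon M\to M'$. Natural objects form a $\kk$-linear symmetric monoidal category under the pointwise tensor product. Equivalently, a natural object is a family of representable right fibrations $(\C_M)_{/\Phi(M)}\to\C_M$ that is functorial in $M$.

Let $X\in\T(P\sqcup Q)$ and $Y\in\T(P\sqcup Q')$. The pairs consisting of an object $z\in\C_M$ and an $A^P$-linear map $z\otimes X\to Y$ form such a family. We denote the resulting natural object by $H_P(X,Y)$. Its value on $M$ is the internal object of $A^P$-linear maps from $X$ to $Y$. In particular we have the underlying object $|Y|=H_\emptyset(\bu,Y)$, and
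\[
C^\bul(A,A)=H_I(\ucup,\ucup),\qquad A=|\ucup| .
\]
Here $\ucup$ also denotes the object $\ucup\cdot\bu$ of $\T(I)$.

\begin{Definition}
A \emph{natural operation} is a map of natural objects $\Phi_1\otimes\dots\otimes\Phi_r\to\Psi$. The operad $\Nat_\T$ is the endomorphism operad of the pair of natural objects $(C^\bul(A,A),A)$. We say that $\Nat_\T$ \emph{is the chain operad} of an operad of spaces $\mathcal O$ if $\mathcal O$ acts on this pair and the action induces quasi-isomorphisms from the chains on its components to the components of $\Nat_\T$.
\end{Definition}

Inputs of the form $|X'|$ need no separate treatment: a map $\Phi\otimes|X'|\to H_P(X,Y)$ is the same as a map $\Phi\to H_P(X\boxtimes X',Y)$. Since the universal model is initial in $\M$, natural maps of modules $X\to Y$ are the maps between these modules in the universal model.

\subsection{Generic cochains}
Inputs of the form $H_i=H_{P_i}(X_i,Y_i)$ require more care, because tensor functors do not preserve them. We keep the notation of Theorem \ref{main}(2) and put $z=z_1\otimes\dots\otimes z_r$.

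\begin{Lemma}\label{generic}
Let $M_0$ be the universal model of $\T\langle\varphi\rangle$. Evaluation on the maps $\varphi_i$ gives a quasi-isomorphism
\[
\Hom\big(H_1\otimes\dots\otimes H_r,\,H_P(X,Y)\big)\longrightarrow\Hom_{A^P}(z\otimes X,Y),
\]
where the right hand side is computed in $M_0$.
\end{Lemma}

\begin{proof}
Replacing $Y$ by its shifts, it suffices to compare mapping spaces. Let $K(M)=\prod_i(\C_M)_{/H_i(M)}$. Its objects are tuples $\xi=(z_i,\varphi_i)$, and we put $Z(\xi)=\bigotimes z_i$. The functor from $K(M)$ to the slice of $\C_M$ over $\bigotimes H_i(M)$ preserves the terminal object, so it is cofinal. Cofinal functors are left orthogonal to right fibrations. Hence the source of our map is the space of sections, natural in $M$, of the right fibration over $K(M)$ with fibers $\Map_{A^P}(Z(\xi)\otimes X,Y)$.

We compute this space by passing to nerves. The functor $M\mapsto\Map([n],K(M))$ is corepresented by a model $M_n$. To obtain it, adjoin to $\T$ chains $z_i^0\to\dots\to z_i^n$ and maps $z_i^n\boxtimes X_i\to Y_i$, and take the universal model. Let $\xi^0\to\dots\to\xi^n$ be the universal chain in $K(M_n)$. By the Yoneda lemma, the space of sections is the limit, over the twisted arrow category of $\Delta$, of the spaces
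\[
\Gamma(\theta)=\Map_{A^P}\big(Z(\xi^{\theta(m)})\otimes X,Y\big)\ \text{ in }M_n,\qquad\theta\colon[m]\to[n].
\]
The constant chain defines a morphism $\rho\colon M_n\to M_0$. The induced maps $\Gamma(\theta)\to\Gamma(\id_{[0]})$ commute with the transition maps. The twisted arrow category of $\Delta$ is weakly contractible, so it is enough to show that these maps are equivalences.

Let $j\colon M_0\to M_n$ classify $\xi^n$, so that $\rho j\simeq\id$. The category $\Fun([1],\C_{M_n})$, with the pointwise tensor product and the constant algebra, is a model. The map from the universal chain to the constant chain at $\xi^n$ is classified by a morphism from $M_n$ to this model. That morphism is a natural transformation $\eta\colon\id\to j\rho$. Both $\rho\eta$ and $\eta j$ classify identity maps, so they are invertible. Hence $\rho$ is left adjoint to $j$ \cite[5.2.7.4]{HTT}.

Since $Y$ lies in the image of $j$, the map $\Map(c,Y)\to\Map(\rho c,Y)$ is an equivalence for every $c\in\C_{M_n}$. The bar resolution writes $\Gamma(\theta)$ as a totalization of such mapping spaces, and the lemma follows.
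\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Morphisms before localization}
Let $\A$ be a small category and $F\colon\A\to\PR^\omega_\kk$ a functor. Put
\[
L'F=\int^{P\in\A}F(P)\otimes\PP(\A_{P/}),\qquad\iota_QX=X\otimes[\id_Q].
\]
For $W\colon Q\to Q'$ we have $X\otimes[W]=\iota_{Q'}(W\cdot X)$. So the arrow $\id_Q\to W$ gives a map $c_W\colon\iota_QX\to\iota_{Q'}(W\cdot X)$. These maps are compatible with composition in $\A$.

\begin{Lemma}\label{lax}
If $X\in F(Q)$ is compact and $Y\in F(Q')$, the maps $c_W$ induce a quasi-isomorphism
\begin{equation}\label{hom}
\colim_{W\in\A(Q,Q')}\Hom_{F(Q')}(W\cdot X,Y)\longrightarrow\Hom(\iota_QX,\iota_{Q'}Y).
\end{equation}
\end{Lemma}

\begin{proof}
Let $W^!$ be the right adjoint of $F(W)$. It preserves colimits, because $F(W)$ preserves compact objects. A colimit of presentable categories is the limit along the right adjoints \cite[5.5.3.18]{HTT}. Hence $L'F$ is the end of the categories $\Fun((\A_{P/})^{\op},F(P))$. By \cite[Section 7]{GHN}, this end is the category of sections of the cocartesian fibration over $\A^{\op}$ with fibers $F(P)$ and transition functors $W^!$.

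The functor $\iota_{Q'}$ is left adjoint to evaluation at $Q'$, so it is a relative left Kan extension. Since the transition functors preserve colimits, this extension is computed in the fibers \cite[4.3.1.11, 4.3.2.17]{HTT}:
\[
(\iota_{Q'}Y)(Q)=\colim_{W\in\A(Q,Q')}W^!Y .
\]
Now apply $\Hom_{F(Q)}(X,-)$, which preserves colimits.
\end{proof}

\subsection{Localization does not change the morphisms}
For use in Section \ref{sec-morita} we allow several variables. For $F\colon\B^d\to\PR^\omega_\kk$ put
\[
L_dF=\int^{P_1,\dots,P_d}F(P_1,\dots,P_d)\otimes G(P_1)\otimes\dots\otimes G(P_d),
\]
so that $L_1=L$.

\begin{Proposition}\label{core}
Let $\A=\B^d$. The map \eqref{hom} remains a quasi-isomorphism when its target is computed in $L_dF$.
\end{Proposition}

\begin{proof}
The category $L_dF$ is the localization of $L'F$ at the products of compact objects with excision maps in one of the variables. The product of $X$ with the excision map of $W$ equals the product of $W\cdot X$ with the excision map of an identity. So it suffices to invert the maps
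\[
\colim_{[n]\in\Delta^{\op}}\iota_{Q_n}(s_n\cdot X)\longrightarrow\iota_{Q_{-1}}(s_{-1}\cdot X),\qquad X\in F(Q_0)\text{ compact}.
\]
Here $Q_\bul$ is as in Section \ref{excision}, with the copies of $I$ placed in one of the $d$ factors. We will show that every object $\iota_{Q'}Y$ is local for these maps. Then morphisms into it are the same in $L'F$ and in $L_dF$.

We must prove that $\Phi^{-1}\simeq\Tot\Phi^\bul$, where $\Phi^n=\Hom(\iota_{Q_n}(s_n\cdot X),\iota_{Q'}Y)$. By Lemma \ref{lax},
\[
\Phi^n=\colim_{W\in\A(Q_n,Q')}\Hom_{F(Q')}(Ws_n\cdot X,\,Y).
\]
The $i$-th coface map is induced by composing $W$ with the $i$-th face map of $Q_\bul$. That is, it adds to $W$ a new arc joining the two points of the $i$-th copy of $I$.

Call a copy of $I$ in $Q_n$ \emph{capped} in $W$ if its two points are the ends of one component of $W$. This condition depends only on the connected component of $W$ in $\A(Q_n,Q')$. For $r\ge-1$, let $N^r\subset\Phi^r$ be the direct summand given by the bordisms in which no copy is capped.

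Let $\theta\colon[r]\to[n]$ be an injection. The diffeomorphism group of an arc relative to its ends is contractible. So adding arcs is an equivalence from the space of bordisms $Q_r\to Q'$ without capped copies to the space of bordisms $Q_n\to Q'$ whose set of uncapped copies is the image of $\theta$. It preserves the composite $Ws_n\colon Q_0\to Q'$, and hence the coefficient system. Every $W$ has exactly one set of uncapped copies. Therefore the map
\[
\bigoplus_{r\ge-1}\ \bigoplus_{[r]\hookrightarrow[n]}N^r\longrightarrow\Phi^n
\]
is a quasi-isomorphism for all $n\ge-1$. Lemma A of the Appendix now gives $\Phi^{-1}\simeq\Tot\Phi^\bul$.
\end{proof}

\subsection{End of the proof}
Natural maps of $A^P$-modules $X\to Y$ are maps in the universal model. By \eqref{shift} and Lemma \ref{restr}, they are the maps $\iota_QX\to\iota_{Q'}Y$ in $LF$, where $F=\T(P\sqcup-)$. Proposition \ref{core} identifies this complex with \eqref{formula}, and $c_W$ is the map \eqref{can}. This proves (1). Statement (2) follows from Lemma \ref{generic} and from (1) for the small theory $\T\langle\varphi\rangle$. Theorem \ref{main} is proved. \qed

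\section{Proof of Theorem \ref{swiss}}\label{sec-swiss}

\subsection{Algebras with an action of a monoidal category}
Let $\V$ be a commutative algebra in $\PR^\omega_\kk$, and let $E$ be an associative algebra in $\V$-modules in $\PR^\omega_\kk$. Let $\T_E$ be the theory freely generated by a tensor functor $\V\to\T(\emptyset)$ and a $\V$-linear monoidal functor $E\to\T(I)$. For a compact oriented $1$-manifold $U$, the factorization homology $\int_UE$ is the colimit over $\Disk_{/U}$ of the tensor powers of $E$ over $\V$. For an interval it is $E$.

\begin{Proposition}\label{monoidal}
We have $\T_E(P)\simeq\colim_{U\in\B(\emptyset,P)}\int_UE$. Let $\partial U=P\sqcup Q$ and $\partial U'=P\sqcup Q'$, and let $X\in\int_UE$ and $Y\in\int_{U'}E$ be compact. The complex of natural maps of $A^P$-modules $X\to Y$ is
\[
\colim_{e\in\Emb_P(U,U')}\Hom_{\int_{U'}E}(e_*X,Y).
\]
\end{Proposition}

\begin{proof}
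A theory with a tensor functor $\V\to\T(\emptyset)$ is a lax symmetric monoidal functor $\B\to\PR_\V$. So $\T_E$ is the operadic left Kan extension of $E$ along the map from the associative operad to $\B$ given by the algebra $I$. By \cite[3.1.3.5]{HA}, its value at $P$ is the colimit of the tensor powers of $E$ over $\Disk\times_\B\B_{/P}$. Composition with the units $\emptyset\to I^{\sqcup m}$ maps this indexing category to the space $\B(\emptyset,P)$, with fiber $\Disk_{/U}$ over $U$. This gives the first formula.

Lemma \ref{lax}, with a space in the role of $\A$, computes the morphisms in $\T_E(P\sqcup Q')$. Substitute the result in \eqref{formula}. We get a colimit over the space of pairs consisting of $W\in\B(Q,Q')$ and a diffeomorphism $W\circ U\cong U'$ relative to the boundary. This space is $\Emb_P(U,U')$.
\end{proof}

\begin{Example}
Take $\V=D(\kk)$, $P=I$ and $U=U'=\ucup$. The space of embeddings is contractible. So when a monoidal DG category acts on an algebra by bimodules, the natural maps between these bimodules are exactly the morphisms of that category.
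\end{Example}

\subsection{The action of $\SC_2$}
We use the unital version of $\SC_2$, in which configurations without half-discs are allowed. Its one-dimensional analogue $\SC_1$ governs an algebra together with a pointed module. The additivity theorem \cite[Theorem 3.1]{CS} says that $\SC_2$-algebras are $\SC_1$-algebras in associative algebras. Likewise, $E_2$-algebras are algebras in algebras \cite[5.1.2.2]{HA}.

The construction of the action is standard; compare \cite[Section 5.3]{HA}. For an algebra $A$ in $\C$, consider the category of pairs $(R,\alpha)$, where $R$ is an $E_2$-algebra in $\C$ and $\alpha\colon\RMod_R\to\E_A(I)$ is a $\C$-linear monoidal functor. Such a pair makes $(\RMod_A,A)$ a pointed module over $\RMod_R$. We obtain an $\SC_1$-algebra in $\PR_\C$. Since $\SC_1$ is unital, this is an $\SC_1$-algebra in pointed $\C$-modules. By (M1) and additivity, it is an $\SC_2$-algebra structure on $(R,A)$.

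The construction is functorial in $(\C,A)$. By (M1), the category of pairs has a terminal object, with $R=\End(\bu)=C^\bul(A,A)$. Fiberwise terminal objects of a cocartesian fibration form a section. So $\SC_2$ acts on the pair of natural objects $(C^\bul(A,A),A)$. The operation $\mu$ with one disc and one half-disc acts by the evaluation map $C^\bul(A,A)\otimes A\to A$.

\subsection{Computation of the operations}
Consider operations with $r$ cochain inputs and $l$ inputs from $A$. Let $\V$ be the free tensor category on $z_1,\dots,z_r$, let $z=\bigotimes z_i$, and let $R$ be the free $E_2$-algebra in $\V$ on $\bigoplus z_i$. Then
\[
\Hom_\V(z,R)\simeq C_*(E_2(r)).
\]
By (M1), a $\V$-linear monoidal functor $\RMod_R\to\T(I)$ is the same as a map of $E_2$-algebras $R\to\End(\ucup)$. This in turn is a collection of maps $z_i\boxtimes\ucup\to\ucup$. Hence, for the initial theory, $\T\langle\varphi\rangle=\T_E$ with $E=\RMod_R$. We apply Lemma \ref{generic} and Proposition \ref{monoidal}, with $U'$ an interval, $Y$ the unit and $X=z\otimes\bu$. The coefficient complex is always $\Hom_\V(z,R)$.

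Suppose first that the output is $C^\bul(A,A)$. Then $P=I$, and $U$ is the union of $\ucup$ and $l$ further intervals. The space $\Emb_I(U,U')$ is empty for $l>0$ and contractible for $l=0$. So the complex of operations vanishes for $l>0$ and is $C_*(E_2(r))$ for $l=0$. A chain $\gamma$ corresponds to its image under $R\to C^\bul(A,A)$, which is the operation $\gamma(\varphi_1,\dots,\varphi_r)$. Thus the action of $\SC_2$ is a quasi-isomorphism on these components.

Now let the output be $A$. Then $P=\emptyset$, and $U$ consists of $l$ intervals. The space $\Emb(U,U')$ is equivalent to the set $\Sigma_l$ of orderings. So the complex of operations is $C_*(E_2(r)\times\Sigma_l)$. A pair $(\gamma,\sigma)$ multiplies the $l$ elements in the order $\sigma$, and then applies the bimodule map $\gamma(\varphi_1,\dots,\varphi_r)$ to the product. This is the action of the composite $\mu(\gamma,\sigma)$ in $\SC_2$.

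The map $(\gamma,\sigma)\mapsto\mu(\gamma,\sigma)$ is a homotopy equivalence from $E_2(r)\times\Sigma_l$ to the corresponding component of $\SC_2$. Indeed, that component is equivalent to the product of the configuration spaces of $r$ points in the open half-plane and of $l$ points on its boundary. Theorem \ref{swiss} is proved. \qed

\section{Proof of Theorem \ref{smooth}}\label{sec-smooth}

\subsection{Theories from $2$-categories}
Let $\bB$ be a small symmetric monoidal $(\infty,2)$-category with an essentially surjective symmetric monoidal functor $\B\to\bB$. It defines a small theory $\T_\bB(P)=\PP(\bB(\emptyset,P))$.

The unfolding theorem \cite[Section 3.3]{Lur}, proved in \cite{HN}, identifies such $2$-categories under $\B$ with the lax symmetric monoidal functors $P\mapsto\bB(\emptyset,P)$. Consequently, a map $\T_\bB\to\E_A$ is the same as an extension of $\E_A\colon\B\to\PR_\C$ to a symmetric monoidal functor of $(\infty,2)$-categories $\bB\to\PR_\C$.

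Let $\OC_\bB$ be the Grothendieck construction of $P\mapsto\bB(\emptyset,P)$, with its symmetric monoidal structure \cite{Ram}. Its objects are pairs $(Q,X)$ with $X\in\bB(\emptyset,Q)$. Its mapping spaces are
\[
\OC_\bB\big((Q,X),(Q',Y)\big)=\colim_{W\in\B(Q,Q')}\Map_{\bB(\emptyset,Q')}(W\cdot X,Y).
\]

\begin{Proposition}\label{OC}
The assignment $(Q,X)\mapsto|X|$ is a symmetric monoidal functor from $\OC_\bB$ to natural objects. It identifies the chains on the mapping spaces of $\OC_\bB$ with the complexes of natural operations.
\end{Proposition}

\begin{proof}
The Grothendieck construction is the coend of $\bB(\emptyset,P)\times\B_{P/}$ \cite[Section 7]{GHN}, and its monoidal structure is induced by those of the two factors. The monoidal transformation $\B_{P/}\to G(P)$ therefore gives a symmetric monoidal functor $\OC_\bB\to L\T_\bB$, $(Q,X)\mapsto\iota_QX$. The universal model embeds in natural objects as the cocartesian sections. The second statement is Theorem \ref{main}(1) for $P=\emptyset$.
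\end{proof}

\subsection{Surfaces}
Let $\Bord_2^{\mathrm{fr}}$ be the $(\infty,2)$-category of framed bordisms. Let $\Bord_2^{+}$ be the $(\infty,2)$-category of oriented bordisms in which every component of a $2$-morphism meets the outgoing boundary. The cobordism hypothesis is the following pair of statements about a symmetric monoidal $(\infty,2)$-category $\mathbb X$.
\begin{enumerate}
\item[(CH1)] Symmetric monoidal functors $\Bord_2^+\to\mathbb X$ are the same as dualizable objects with an $SO(2)$-invariant map $\bu\to\ucap\circ\ucup$ which is the unit of an adjunction $\ucup\dashv\ucap$. This is \cite[Theorem 4.2.11]{Lur} with $2$-morphisms reversed.
\item[(CH2)] Symmetric monoidal functors $\Bord_2^{\mathrm{fr}}\to\mathbb X$ are the same as dualizable objects for which $\ucup$ and $\ucap$ have right adjoints \cite[Theorem 2.4.6, Proposition 4.2.3]{Lur}.
\end{enumerate}

Take $\mathbb X=\PR_\C$ and the object $\RMod_A$. The datum in (CH1) is a negative cyclic class of degree $0$ that identifies the dual of the smooth diagonal bimodule with $A$. This is the definition of a smooth Calabi--Yau algebra of dimension $0$. The condition in (CH2) says that $A$ is smooth and proper. Functors out of $\B$ are determined by the image of the point \cite{Lur}, \cite{Har}. So the models of $\T_\bB$, for these two choices of $\bB$, are exactly the two classes of algebras in Theorem \ref{smooth}.

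In both cases $\ucup$ has a right adjoint $\ucup^!$ in $\bB$, and $S=\ucup^!\circ\ucup$ is a circle. In the framed case it carries the framing that extends over a disc. The counit gives a map $S\boxtimes\ucup\to\ucup$, and hence a map of natural objects
\[
|S|\longrightarrow C^\bul(A,A).
\]
It is an equivalence, because every model preserves the adjunction.

By Proposition \ref{OC}, $\Nat_{\T_\bB}$ is therefore the chain operad of the endomorphism operad of $S$ and the interval in $\OC_\bB$. A morphism from $X$ to $Y$ in $\OC_\bB$ is a surface with corners whose boundary consists of $X$, $Y$ and an unparametrized free boundary $W$. In the framed case, the framing along $W$ is given by its tangent and normal directions. For $\Bord_2^+$, every component meets $Y$. An operation has a single outgoing circle or interval, so its surface is connected. These are the moduli spaces of the statement, and Theorem \ref{smooth} is proved. \qed

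\section{Proof of Theorem \ref{morita}}\label{sec-morita}

\subsection{Morita invariant operations}
A map of theories $\E_A\to\E_{A'}$ consists of a tensor functor $f\colon\C\to\C'$ and a monoidal transformation $\E_{fA}\to\E_{A'}$ of symmetric monoidal functors $\B\to\PR_{\C'}$. The transformation is invertible, because $\B$ has duals. By the cobordism hypothesis in dimension one \cite{Har}, it is the same as a $\C'$-linear equivalence $\RMod_{fA}\simeq\RMod_{A'}$. This explains the following definition.

\begin{Definition}
Let $\M^{\mathrm{Mor}}$ be the full subcategory of theories under $\T$ spanned by the maps $\T\to\E_A$. For $X,Y\in\T(P)$, the complex of \emph{Morita invariant natural maps} is the limit of $\Hom_{\E_A(P)}(X,Y)$ over $\M^{\mathrm{Mor}}$.
\end{Definition}

\subsection{A cosimplicial resolution}
Put $\E_0=\E(\C_0)$. For every $F\colon\B\to\PR_\kk$, the canonical map
\begin{equation}\label{proj}
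F\circledast\E_0\longrightarrow\E(LF)
\end{equation}
is an equivalence. Indeed, both sides preserve colimits and tensor products with objects of $\PR_\kk$, and the map is an equivalence for the dualizable generators $F=h_P$.

Consider the coaugmented cosimplicial theory
\[
\U^n=\T\circledast\E_0^{\circledast(n+1)},\qquad n\ge-1 .
\]
For $n\ge0$, \eqref{proj} shows that $\U^n$ is the endomorphism theory of the universal model of $\U^{n-1}$. So it lies in $\M^{\mathrm{Mor}}$. It is also the $(n+1)$-fold coproduct of $\U^0$ under $\T$.

The theory $\U^0$ maps to every object $\mathcal Z$ of $\M^{\mathrm{Mor}}$. Hence $\Map(\U^\bul,\mathcal Z)$ is the \v Cech nerve of a non-empty space, and its realization is contractible. By Quillen's Theorem A \cite[4.1.3.1]{HTT}, limits over $\M^{\mathrm{Mor}}$ can be computed on $\U^\bul$. So the complex of Morita invariant maps is $\Tot\Phi^\bul$, where
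\[
\Phi^n=\Hom_{\U^n(P)}(X,Y),\qquad\Phi^{-1}=\Hom_{\T(P)}(X,Y).
\]

\subsection{End of the proof}
Applying \eqref{shift} and \eqref{proj} $n+1$ times, we get $\U^n(P)=L_{n+1}F$, where
\[
F(Q_0,\dots,Q_n)=\T(P\sqcup Q_0\sqcup\dots\sqcup Q_n).
\]
The objects $X$ and $Y$ go to $\iota_\emptyset X$ and $\iota_\emptyset Y$. The coface maps are induced by the inclusions $\B^{n}\to\B^{n+1}$ that put $\emptyset$ in one coordinate. Proposition \ref{core} gives
\[
\Phi^n=\colim_{(W_0,\dots,W_n)\in\B(\emptyset,\emptyset)^{n+1}}\Hom_{\T(P)}\big((W_0\sqcup\dots\sqcup W_n)\cdot X,\,Y\big),
\]
and the $i$-th coface inserts $W_i=\emptyset$.

Let $N^r\subset\Phi^r$ be the summand where all $W_i$ are non-empty. The component of the empty manifold in $\B(\emptyset,\emptyset)$ is contractible. Sorting the tuples by their set of non-empty entries, we see that $\Phi^n$ is the sum of the $N^r$ over all injections $[r]\to[n]$. Lemma A gives $\Phi^{-1}\simeq\Tot\Phi^\bul$, and Theorem \ref{morita} is proved. \qed

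\medskip\noindent{\bf Remark.} In the setting of Theorem \ref{smooth}, the Morita invariant operations on $C^\bul(A,A)$ are thus the chains on the moduli spaces of surfaces without free boundary.

\section*{Appendix}

Let $\Inj([r],[n])$ be the set of order preserving injections, where $[-1]$ is the empty ordinal. The following statement is a variant of the acyclicity results in \cite{Wahl}. It needs no boundedness or finiteness assumption.

\begin{LemmaA}
Let $\Phi^n$, $n\ge-1$, be a coaugmented cosimplicial object of $D(\kk)$. Suppose we are given maps $N^r\to\Phi^r$, $r\ge-1$, such that
\[
\bigoplus_{r\ge-1}\ \bigoplus_{\Inj([r],[n])}N^r\longrightarrow\Phi^n
\]
is a quasi-isomorphism for every $n\ge-1$. Then $\Phi^{-1}\to\Tot\Phi^\bul$ is a quasi-isomorphism.
\end{LemmaA}

\begin{proof}
The totalization depends only on the restriction to injective maps \cite[6.5.3.7]{HTT}. By the Yoneda lemma, the given maps induce an equivalence from $\bigoplus_rN^r\otimes\mathbb Z[\Inj([r],-)]$ to this restriction. The sum is finite for each $n$, so it is also a product. Hence it suffices to treat a single summand.

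For that summand, the fiber of the coaugmentation is, up to a shift, the product totalization of $N^r\otimes K$. Here $K$ is the cochain complex with
\[
K^n=\mathbb Z[\Inj([r],[n])],\quad n\ge-1,\qquad\delta=\sum_i(-1)^id^i .
\]
An injection is determined by the sizes $g=(g_0,\dots,g_{r+1})$ of the gaps in its image. Exactly $g_j+1$ consecutive cofaces enlarge the $j$-th gap, and the first of them has index $g_0+\dots+g_{j-1}+j$. Let $e_j$ be the $j$-th unit vector. Then
\[
\delta g=\sum_{j:\ g_j\text{ even}}(-1)^{g_0+\dots+g_{j-1}+j}\,(g+e_j).
\]
So, up to a shift and the signs of the differentials, $K$ is the $(r+2)$-fold tensor power of the complex
\[
\mathbb Z\xrightarrow{\ 1\ }\mathbb Z\xrightarrow{\ 0\ }\mathbb Z\xrightarrow{\ 1\ }\mathbb Z\xrightarrow{\ 0\ }\cdots
\]
Since $r+2\ge1$, the complex $K$ is contractible. A contracting homotopy of $K$ also contracts the product totalization of $N^r\otimes K$.
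\end{proof}

\end{document}
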